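\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{parg}[thm]{}
\newtheorem{pargtwo}{}[thm]

\newcommand{\ph}{\varphi}
\newcommand{\w}{\widetilde}
\newcommand{\wi}{\widehat}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}{\mathscr{O}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Rat}{\operatorname{RatCurves}^n}

\title[Locally unsplit families of large degree]{Uniqueness of locally unsplit families of rational curves of large degree, and Fano manifolds with Picard number two}
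\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 14E30, 14H10}

\begin{document}

\begin{abstract}
We classify the Fano manifolds of dimension $n\geq 3$ and Picard number greater than one which carry a locally unsplit dominating family of rational curves of anticanonical degree $n$. This settles the case of Picard number two, left open by Casagrande and Druel. The proof rests on a sharp inequality, valid on every projective manifold: the anticanonical degrees of two distinct locally unsplit dominating families add up to at most $n+2$. We also show that varieties of minimal rational tangents of dimension at least $(n-1)/2$ are irreducible.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}
\noindent
Let $X$ be a complex projective manifold of dimension $n$. A \emph{dominating family} of rational curves on $X$ is an irreducible component $V$ of $\Rat(X)$ whose members cover a dense subset of $X$. It is \emph{locally unsplit} if its members through a general point form a proper family. In this case the anticanonical degree $-K_X\cdot[V]$ is at least $2$ and at most $n+1$. We write $l_X$ for the least anticanonical degree of such a family.

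By a theorem of Cho, Miyaoka, and Shepherd-Barron \cite{cho}, the degree $n+1$ occurs only on $\pr^n$. We are concerned with the next value, $n$. Besides quadrics and $\pr^1\times\pr^{n-1}$, the following Fano manifolds are known to have a locally unsplit dominating family of anticanonical degree $n$.

\begin{example}[{\cite[Remark 4.2]{miyaoka}}]\label{ex2}
Let $n\geq 3$ and $1\leq d\leq n$. Take a smooth hypersurface of degree $d$ in a hyperplane of $\pr^n$, and blow it up in $\pr^n$. The Picard number is $2$.
\end{example}

\begin{example}[{\cite[Example 1.6 and Proposition 1.7]{CD}}]\label{ex3}
Let $n\geq 3$, $d\geq 1$, and let $a$ be an integer such that $a$ and $d-a$ both lie in $\{0,\dotsc,n-1\}$. In $\pr_{\pr^{n-1}}(\ol\oplus\ol(a))$, take a section with normal bundle $\ol_{\pr^{n-1}}(a)$, and blow up a smooth hypersurface of degree $d$ of this section. The Picard number is $3$.
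\end{example}

The toric case is treated by Chen, Fu, and Hwang in \cite{CFH}. For arbitrary Fano manifolds, the main result is due to Casagrande and Druel.

\begin{thm}[{\cite[Theorem 1.8]{CD}}]\label{thmCD}
If a Fano manifold $X$ of dimension $n\geq 3$ carries a locally unsplit dominating family of rational curves of anticanonical degree $n$, then $\rho_X\leq 3$. When equality holds, $X$ is as in Example \ref{ex3}, and there is only one such family.
\end{thm}

For $\rho_X=2$ they determine the possible types of the two extremal contractions, and note that they know no examples other than those above \cite[Lemma 4.5 and Remark 4.6]{CD}. They obtain the classification under the stronger assumption $l_X=n$ \cite[Theorem 1.4]{CD}. Hwang \cite{hwang} gives a birational description of $X$ under a different assumption, the smoothness of the variety of minimal rational tangents (VMRT) at a general point. Both assumptions can fail in Example \ref{ex3}.

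We show that the list is complete for every Picard number greater than one, with neither assumption.

\begin{thm}\label{main}
Let $X$ be a Fano manifold of dimension $n\geq 3$ with $\rho_X\geq 2$. Then $X$ carries a locally unsplit dominating family of rational curves of anticanonical degree $n$ if and only if it is isomorphic to one of the following:
\begin{enumerate}[1)]
\item $\pr^1\times\pr^{n-1}$;
\item a variety as in Example \ref{ex2};
\item a variety as in Example \ref{ex3}.
\end{enumerate}
In each case the family is unique.
\end{thm}

The difficulty is that a locally unsplit family need not have minimal degree. So we need to compare it with the other rational curves through a general point, and we do this on an arbitrary projective manifold. For general $x\in X$, let $V_x$ be the fiber over $x$ of the universal family of $V$. It is smooth and projective, and it is the normalization of the VMRT at $x$ by \cite{kebekus,HM}.

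\begin{thm}\label{pairs}
Let $X$ be a projective manifold of dimension $n$, and let $V$ and $V'$ be locally unsplit dominating families of rational curves on $X$. If
$$-K_X\cdot[V]-K_X\cdot[V']\geq n+3,$$
then $V=V'$, and $V_x$ is irreducible for general $x\in X$.
\end{thm}

The two families of lines on $\pr^a\times\pr^{n-a}$ show that the bound is sharp.

When $[V]$ and $[V']$ are not numerically proportional, it is classical that their degrees add up to at most $n+2$: by \cite[Corollary II.4.21]{kollar}, the loci swept out by $V_x$ and $V'_x$ have no curve in common. This argument says nothing about proportional classes. Nor is it enough to observe that the two VMRT's must meet, because distinct curves of a locally unsplit family can be tangent at a general point \cite[Theorem 1.10]{CD}.

In particular, the uniqueness statement of Theorem \ref{thmCD} holds for any Picard number, without the Fano condition, and in a wider range of degrees.

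\begin{corollary}\label{unique}
Let $X$ be a projective manifold of dimension $n\geq 3$, with a locally unsplit dominating family $V$ of rational curves of anticanonical degree $e\geq (n+3)/2$.
\begin{enumerate}[1)]
\item The VMRT of $V$ at a general point is irreducible.
\item Every other locally unsplit dominating family has anticanonical degree at most $n+2-e$.
\item If $e=n$, then $l_X\in\{2,n\}$.
\end{enumerate}
\end{corollary}

We do not obtain a classification for $\rho_X=1$, where one expects only the quadric. Miyaoka \cite{miyaoka} states this under the assumption $l_X=n$. Dedieu and H\"oring \cite{DH} point out a gap in his argument, and prove the statement when all rational curves on $X$ have anticanonical degree at least $n$. These results are not used here.

\begin{parg}{\bf Outline of the paper.}
Section \ref{notations} collects what we need about stable maps.

In section \ref{sectionpairs} we prove Theorem \ref{pairs}, in a form which allows one of the two families to have some reducible members (Proposition \ref{key}). We construct a surface parametrizing stable maps of class $[V]+[V']$ with two marked points, both sent to $x$. On this surface the curves break between the marked points in both possible orders. This gives two disjoint nef divisors, one of them big, against the Hodge index theorem. The idea of smoothing a pair of minimal curves and fixing two points comes from \cite{miyaoka,DH}. We also use Givental's morphism on the graph space \cite{givental}, and a divisor relation of Lee and Pandharipande \cite{LP}.

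In section \ref{two} we study Fano manifolds with $\rho_X=2$ whose contractions are of the types left open in \cite[Lemma 4.5]{CD}. We construct on them a locally unsplit dominating family $W$ which lies over curves of minimal degree in the target of one of the contractions.

In section \ref{proofs} we use Proposition \ref{key} twice to show that $W$ is the given family of degree $n$, and we deduce Theorem \ref{main}.
\end{parg}

\section{Notations and preliminaries}\label{notations}
The base field is $\C$. Our references are \cite{KM} for Mori theory, \cite{kollar} for rational curves, and \cite{FP} for stable maps. Numerical equivalence is denoted by $\equiv$, and curve classes are numerical classes. Projective bundles parametrize rank one quotients.

Let $X$ be a projective manifold. All the curves that we consider have bounded degree. So when $x\in X$ is general, we may assume that those which are rational and contain $x$ are free \cite[Theorem II.3.11]{kollar}. Such a curve belongs to a unique family, which is dominating, and it has anticanonical degree at least $2$.

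We write $\Mb_{0,k}(X,\beta)$ for the space of $k$-pointed stable maps of genus zero and class $\beta$. It is a proper Deligne--Mumford stack with projective coarse moduli space, and we use the same symbol for both. We write $\ev_i$ and $\psi_i$ for the evaluation map and the cotangent line bundle at the $i$-th marked point.

\begin{parg}\label{boundary}
A node of a two-pointed stable map is \emph{separating} if it cuts the source into a \emph{first side}, containing the first marked point, and a \emph{second side}, containing the other. By stability, both sides have non-zero class, and so does the part of the source between two distinct separating nodes.

Let $\Delta_\gamma\subset\Mb_{0,2}(X,\beta)$ be the locus of maps with a separating node whose first side has class $\gamma$. This node is unique. Regarding it as the second marked point of each side, we get
$$\Delta_\gamma\cong\Mb_{0,2}(X,\gamma)\times_X\Mb_{0,2}(X,\beta-\gamma),$$
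where the fiber product is taken over the two maps $\ev_2$. The smoothing parameter of the node is a section of a line bundle $\ol(\Delta_\gamma)$, with zero locus $\Delta_\gamma$. The restriction of $\ol(\Delta_\gamma)$ to $\Delta_\gamma$ is the product of the two tangent lines at the node, that is, the dual of $\psi_2\boxtimes\psi_2$.

For every divisor $D$ on $X$, we have on $\Mb_{0,2}(X,\beta)$:
\begin{equation}\label{LP}
\ev_1^*D-\ev_2^*D\equiv(D\cdot\beta)\,\psi_2-\sum_\gamma(D\cdot\gamma)\,\ol(\Delta_\gamma).
\end{equation}
For projective space this is \cite[Theorem 1]{LP}. It follows by pull-back for $D$ very ample, and then by linearity for all $D$.
\end{parg}

By a \emph{component at $x$} we mean a connected component $M$ of the fiber over $x$ of $\ev_1\colon\Mb_{0,1}(X,\beta)\to X$, for some $\beta\neq 0$. We denote by $U_M\subset\Mb_{0,2}(X,\beta)$ its inverse image under the morphism forgetting the second point. It is open and closed in $\ev_1^{-1}(x)$.

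\begin{remark}\label{psi}
Suppose that every map in $M$ has irreducible source. Then no point of $U_M$ has a separating node. Let $L$ be ample on $X$. Applying \eqref{LP}, and its analogue with the marked points exchanged, we get
$$\psi_1\equiv-\psi_2\equiv\frac{1}{L\cdot\beta}\,\ev_2^*L\quad\text{on }U_M.$$
In particular this class is nef.
\end{remark}

\begin{remark}\label{Vx}
Let $V$ be a locally unsplit dominating family, and $x$ a general point. Then each connected component of $V_x$ is a component at $x$. Indeed $V_x$ is open in $\ev_1^{-1}(x)$, because its members are free maps from $\pr^1$, birational onto their image. It is closed because it is proper.
\end{remark}

\section{Pairs of families of rational curves through a point}\label{sectionpairs}
In this section we prove Theorem \ref{pairs}, as a special case of the following.

\begin{proposition}\label{key}
Let $X$ be a projective manifold of dimension $n$, and let $M\neq M'$ be two components at a point $x\in X$, of classes $\beta$ and $\beta'$. Assume that:
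\begin{enumerate}[$(a)$]
\item every map in $M$ has irreducible source;
\item for every map in $M'$, the marked point lies on a non-contracted component, and if the source is reducible, then none of its irreducible components has class $\beta$;
\item both $M$ and $M'$ contain a free map with irreducible source;
\item the pull-back of $-\psi_2$ from $U_{M'}$ to $U_M\times_XU_{M'}$ is nef.
\end{enumerate}
Then $-K_X\cdot(\beta+\beta')\leq n+2$.
\end{proposition}

\noindent\emph{Proof.} Set $e:=-K_X\cdot(\beta+\beta')$, and assume by contradiction that $e\geq n+3$.

\begin{pargtwo}\label{graph}
Fix an embedding $X\subset\pr^N$, and let $d$ and $d'$ be the degrees of $\beta$ and $\beta'$. Consider the graph space
$$\mathcal{G}:=\Mb_{0,0}\bigl(X\times\pr^1,(\beta+\beta',1)\bigr).$$
A point of $\mathcal{G}$ consists of a \emph{principal component}, which is the graph of a morphism $f\colon\pr^1\to X$, and of one-pointed stable maps of degrees $d_i>0$, attached to it at distinct points $s_i\in\pr^1$. Write $f$ as an $(N+1)$-tuple of binary forms, and let $\ell_s$ be a linear form vanishing at $s$. Sending the point to $[\prod_i\ell_{s_i}^{d_i}\cdot f]$ defines a morphism $q$ from $\mathcal{G}$ to the projective space of $(N+1)$-tuples of binary forms of degree $d+d'$; see \cite[Main Lemma]{givental} and \cite[Lemma 2.6]{LLY}.

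Set $\Lambda:=\{(s,s')\in(\C^*)^2\,|\,s\neq s'\}$. For $\lambda=(s,s')\in\Lambda$, let $\Theta_\lambda\subset\mathcal{G}$ be the set of points where $f$ is constant with value $x$, a member of $M$ is attached at $s$, and a member of $M'$ is attached at $s'$. The fiber of $q$ over $[\ell_s^{d}\ell_{s'}^{d'}\cdot x]$ is a finite disjoint union of products of two components at $x$, and $\Theta_\lambda$ is one of its connected components.

Fix two free maps as in $(c)$, and let $\theta_\lambda\in\Theta_\lambda$ be the corresponding point. The pull-back of $T_{X\times\pr^1}$ is globally generated on each component of its source. Hence $\theta_\lambda$ is unobstructed, and its nodes can be smoothed. Since $\Lambda$ is irreducible, all the $\theta_\lambda$ lie in one irreducible component $\mathcal{G}_0$ of $\mathcal{G}$, whose general point is the graph of a free map. Thus $\dim\mathcal{G}_0=n+e$, and $q$ is generically injective on $\mathcal{G}_0$.

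Let $\pi\colon\mathcal{G}_0\to Q$ be the morphism with connected fibers in the Stein factorization of $q_{|\mathcal{G}_0}$. Then $Q$ is irreducible of dimension $n+e$, and $\pi^{-1}(\pi(\theta_\lambda))\subseteq\Theta_\lambda$.
\end{pargtwo}

\begin{pargtwo}\label{nonconstant}
Let $Q^\circ\subset Q$ be the open subset where the tuple of forms vanishes neither at $0$ nor at $\infty$. Evaluation at these two points gives a morphism $Q^\circ\to X\times X$. Let $Z$ be an irreducible component of the fiber over $(x,x)$ containing all the points $\pi(\theta_\lambda)$. Then
$$\dim Z\geq (n+e)-2n\geq 3.$$
Let $\w{Z}$ be an irreducible component of $\pi^{-1}(Z)$ mapping onto $Z$. By \ref{graph}, $\w{Z}$ meets $\Theta_\lambda$ for every $\lambda\in\Lambda$.

We show that $f$ is non-constant at a general point of $\w{Z}$. Suppose otherwise, and fix $\zeta\in\w{Z}\cap\Theta_\lambda$. By $(a)$ and $(b)$, the two components of $\zeta$ meeting the principal one are not contracted in $X$. So a small deformation of $\zeta$ which smooths one of these two nodes has non-constant $f$. Therefore both nodes persist on a neighbourhood of $\zeta$ in $\w{Z}$, and there $q$ only takes values of the form $[\ell_s^{d}\ell_{s'}^{d'}\cdot x]$. This gives $\dim Z=\dim q(\w{Z})\leq 2$, a contradiction.
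\end{pargtwo}

\begin{pargtwo}\label{surface}
Marking the points $0$ and $\infty$ of the principal component, projecting to $X$, and stabilizing, we get a morphism $\w{Z}\to\Mb_{0,2}(X,\beta+\beta')$. Let $Z'$ be the closure of its image. On $Z'$ both marked points are sent to $x$. By \ref{nonconstant}, at a general point of $Z'$ they lie on the same irreducible component, and this component is not contracted.

Consider the morphism
$$\Mb_{0,4}\times M\times M'\longrightarrow\Mb_{0,2}(X,\beta+\beta')$$
which contracts a four-pointed curve to $x$, and attaches members of $M$ and $M'$ at its third and fourth points. Since $\w{Z}$ meets every $\Theta_\lambda$, the inverse image of $Z'$ dominates $\Mb_{0,4}$. So it contains an irreducible complete curve mapping onto $\Mb_{0,4}$. Let $R\subset Z'$ be the image of this curve.

At every point of $R$, the first marked point lies on a contracted component. Thus $R\neq Z'$, and we can choose an irreducible surface in $Z'$ containing $R$ and a general point of $Z'$. Let $S$ be a smooth connected projective surface which maps onto it and carries a corresponding family of stable maps. Let $\w{R}\subset S$ be an irreducible curve mapping onto $R$.
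\end{pargtwo}

\begin{pargtwo}\label{divisors}
Let $B\subset S$ be the locus of maps having a separating node with first side in $U_M$ and second side in $U_{M'}$. Define $B'\subset S$ in the same way, exchanging $M$ and $M'$.

The general point of $S$ has no separating node, so $\Delta_\beta$ and $\Delta_{\beta'}$ pull back to effective divisors on $S$. The sets $B$ and $B'$ are open and closed in these divisors, and we give them the induced multiplicities. Two of the three boundary points of $\Mb_{0,4}$ separate the first two marked points, and they show that $\w{R}$ meets both $B$ and $B'$. The curve $\w{R}$ is contained in neither.

We claim that $B\cap B'=\emptyset$. A map in $B\cap B'$ would have two first sides, $C\in U_M$ and $C'\in U_{M'}$. They are distinct because $M\neq M'$, so one strictly contains the other. If $C'\subsetneq C$, then $C$ has at least two non-contracted components by \ref{boundary}, against $(a)$. If $C\subsetneq C'$, then $C'$ has at least two non-contracted components, one of them of class $\beta$, against $(b)$.

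Both $B$ and $B'$ map to $U_M\times_XU_{M'}$. By \ref{boundary}, the normal bundle of each is the sum of the pull-backs of $-\psi_2$ from the two factors. This is nef by Remark \ref{psi} and $(d)$, so $B$ and $B'$ are nef divisors on $S$. Moreover, along $B$ the line bundle $\psi_1$ of $S$ is the pull-back of $\psi_1$ from $U_M$. Using Remark \ref{psi} and $(d)$ again, we obtain
$$B^2\geq\psi_1\cdot B.$$
\end{pargtwo}

\begin{pargtwo}
We show that $\psi_1\cdot B>0$. At a general point of $S$ the component through the first marked point is not contracted. Hence there is a local function on $X$, vanishing at $x$, whose pull-back to the family over $S$ vanishes to a finite order $m\geq 1$ along the first marked section. Its leading Taylor coefficient is a non-zero section of $\psi_1^{\otimes m}$ on $S$. This section vanishes on $\w{R}$, where that component is contracted. Since $B$ is nef,
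$$m\,\psi_1\cdot B\geq\w{R}\cdot B>0.$$

Thus $B^2>0$, while $B\cdot B'=0$ and $B'$ is effective and non-zero. The Hodge index theorem gives $(B')^2<0$. This is impossible, because $B'$ is nef. \qed
\end{pargtwo}

\begin{proof}[Proof of Theorem \ref{pairs} and Corollary \ref{unique}]
Let $x$ be general, and let $M$ and $M'$ be connected components of $V_x$ and $V'_x$. By Remarks \ref{Vx} and \ref{psi}, they are components at $x$ which satisfy $(a)$--$(d)$. Hence $M=M'$ by Proposition \ref{key}. It follows that $V=V'$ and that $V_x$ is connected. Being smooth, $V_x$ is irreducible.

In the corollary, 1) is the case $V'=V$, 2) is the case $V'\neq V$, and 3) follows from 2).
\end{proof}

\section{Fano manifolds with Picard number two and a divisor contracted to a point}\label{two}
Throughout this section we work in the following situation. No family of rational curves is given.

\begin{parg}\label{setup}
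Let $X$ be a Fano manifold of dimension $n\geq 3$ with $\rho_X=2$. We assume that one extremal contraction $\chi\colon X\to X_0$ is divisorial and sends its exceptional divisor $G$ to a point. We assume that the other one, $\ph\colon X\to Y$, has a smooth Fano target and is of one of two types:
\begin{enumerate}
\item[(B)] the blow-up of a smooth subvariety $A\subset Y$ of codimension $2$;
\item[(C)] a conic bundle with at least one singular fiber.
\end{enumerate}

Let $\ol_Y(1)$ be the ample generator of $\operatorname{Pic}(Y)$, let $i_Y$ be the index of $Y$, and set $H:=\ph^*\ol_Y(1)$. In case (B), let $E$ be the exceptional divisor of $\ph$, and $F$ a fiber of $E\to A$. In case (C), let $E$ be the pull-back of the discriminant divisor, and $F$ a component of a reducible fiber. In both cases $-K_X\cdot F=1$.

The morphism $\ph$ is finite on $G$. Since $G$ is effective and negative on one extremal ray, it is positive on the other, so $G\cdot F>0$. We do not assume that $G$ is smooth or normal.
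\end{parg}

We will use the following fact \cite[Lemma 3.9]{CD}: if a birational morphism from a $\pr^1$-bundle over a projective manifold sends a non-zero reduced divisor to points, then this divisor is a section.

\begin{lemma}\label{GF}
We have $G\cdot F=1$.
\end{lemma}

\noindent\emph{Proof.} Set $k:=G\cdot F$.

\begin{pargtwo}
Suppose that we are in case (B). Applying the above fact to $\chi_{|E}$, we see that $S:=(G\cap E)_{\mathrm{red}}$ is a section of $E\to A$. Then $G_{|E}=kS$. So the normal bundle $\mathcal{N}_{S/X}$ is an extension of two line bundles, numerically equivalent to $E_{|S}$ and $\frac1kG_{|S}$. Both $E$ and $-G$ are positive on the ray of $\chi$, hence ample on $G$.

Let $\nu\colon\w{G}\to G$ be the normalization, and write $\nu^*E=\sum_ie_iS_i$ with $S_i$ distinct prime divisors. The differential of an equation of $G$ gives a non-zero section $\omega$ of $\nu^*(\Omega_X\otimes\ol_X(G))$. Let $c_i$ be its order of vanishing along $S_i$, and choose the numbering so that $c_1/e_1$ is minimal. Dividing $\omega^{e_1}$ by the $c_1$-th power of an equation of $E$, we get a regular section of
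$$\nu^*\bigl(\Sym^{e_1}\Omega_X\otimes\ol_X(e_1G-c_1E)\bigr)$$
which does not vanish identically on $S_1$.

Near a general point of $S_1$, write $\omega=t^{c_1}\omega_0$, where $t$ is an equation of $S_1$. The form $\omega_0$ annihilates the image of $T_{\w{G}}$. As $S_1\to S$ is generically \'etale, $\omega_0$ annihilates $T_S$ along $S_1$. So our section restricts to a non-zero section of the pull-back to $S_1$ of
$$\Sym^{e_1}\mathcal{N}_{S/X}^*\otimes\ol_S(e_1G-c_1E).$$
This bundle has a filtration whose graded pieces are line bundles of classes
$$\Bigl(e_1-\frac ik\Bigr)G-(e_1-i+c_1)E,\qquad 0\leq i\leq e_1.$$
If $k\geq 2$, all of them are anti-ample on $S_1$. Since $\dim S_1=n-2\geq 1$, they have no non-zero section. Hence $k=1$.
\end{pargtwo}

\begin{pargtwo}
Suppose that we are in case (C). Every component $F$ of a reducible fiber has anticanonical degree $1$, so it moves in a proper family of dimension at least $n-2\geq 1$. Take a complete curve through $[F]$ in this family, and the corresponding $\pr^1$-bundle over its normalization. Its map to $X_0$ is generically finite and contracts the inverse image of $G$. Applying the above fact to the Stein factorization, we see that $G\cap F$ is a single point.

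Let $\Gamma\subset Y$ be a general complete intersection curve, and set $T:=\ph^{-1}(\Gamma)$. The surface $T$ is smooth, and $T\to\Gamma$ has $t>0$ singular fibers, each a union of two $(-1)$-curves. Thus $K_{T/\Gamma}^2=-t$. The curve $G_T:=G_{|T}$ is reduced, and it has degree $k$ on each of these $(-1)$-curves. Therefore $G_T\equiv-kK_{T/\Gamma}+cf$, where $f$ is a fiber and $c\in\mathbb{Q}$. We compute
$$G_T^2=-k^2t+4kc,\qquad (G_T+K_{T/\Gamma})\cdot G_T=-k(k-1)t+(4k-2)c.$$
The first number is $G\cdot G_T<0$, so $c<kt/4$.

The second number is the degree of the discriminant of the finite flat cover $G_T\to\Gamma$, which has degree $2k$. The curve $G_T$ meets each singular fiber in at most two points, so the discriminant vanishes there to order at least $2k-2$. We obtain
$$(2k-2)t\leq-k(k-1)t+(4k-2)c<\frac{kt}{2},$$
and hence $k=1$. \qed
\end{pargtwo}

\smallskip

In case (B), Lemma \ref{GF} gives $G\sim gH-E$, where $g\geq 1$ is the degree of $\ph(G)$. In case (C), it shows that $G\to Y$ is a flat double cover. We write $\ph_*\ol_G=\ol_Y\oplus\ol_Y(-r)$; here $r\geq 1$ because $G$ is integral.

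\begin{lemma}\label{numerics}
There are integers $j>\mu\geq 1$ such that
$$-K_X\sim G+jH\qquad\text{and}\qquad\ol_G(G)\cong\ol_G(-\mu H).$$
We have $j=i_Y-g$ in case {\rm (B)}, and $j=i_Y-r$ in case {\rm (C)}.

In particular, if $C\subset X$ is an irreducible curve with $C\not\subset G$ and $H\cdot C>0$, then $-K_X\cdot C\geq 2$, and equality implies $G\cdot C=0$.
\end{lemma}
\begin{proof}
By Lemma \ref{GF} the divisor $-K_X-G$ is trivial on $F$, so it is linearly equivalent to $jH$ for some $j\in\Z$. The value of $j$ follows from $-K_X\sim i_YH-E$ in case (B), and from $K_G\sim(r-i_Y)H_{|G}$ in case (C).

Let $\mu$ be the positive rational number such that $G+\mu H$ is trivial on the ray of $\chi$. Since $X$ is Fano, $j>\mu$. By the Contraction Theorem, any multiple of $G+\mu H$ with integer coefficients is a pull-back from $X_0$, and so restricts to the trivial line bundle on $G$. It remains to show that $\mu\in\Z$.

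If $\dim Y=2$, then we are in case (C) and $Y\cong\pr^2$. Then $G^3=2\mu^2$ is an integer, and so $\mu$ is an integer.

Suppose that $\dim Y\geq 3$. Then $G$ has a closed subset mapping homeomorphically onto the support of an ample divisor $D\subset Y$. In case (B) we take $G$ itself, on which $\ph$ is injective by Lemma \ref{GF}. In case (C) we take the ramification locus of $G\to Y$. By the Lefschetz theorem \cite[Theorem 3.1.17]{laz}, which does not require $D$ to be smooth, the map $H_2(D,\Z)\to H_2(Y,\Z)$ is surjective. As $\ol_Y(1)$ generates $H^2(Y,\Z)$, there is $\alpha\in H_2(G,\Z)$ with $H\cdot\alpha=1$. Thus $\mu=-G\cdot\alpha\in\Z$.

The last assertion holds because $j\geq 2$.
\end{proof}

Let $u$ be the least $\ol_Y(1)$-degree of a dominating family of rational curves on $Y$. A family of degree $u$ is locally unsplit, so by bend-and-break
\begin{equation}\label{mori}
i_Yu\leq\dim Y+1.
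\end{equation}
We can now prove the main result of this section.

\begin{proposition}\label{W}
The manifold $X$ carries a locally unsplit dominating family $W$ of rational curves with $H\cdot[W]=u$.
\end{proposition}

\noindent\emph{Proof.} Let $x\in X$ be a general point, and set $y:=\ph(x)$. Every rational curve in $Y$ through $y$ has degree at least $u$.

\begin{pargtwo}
In case (B), strict transforms give a dominating family on $X$ of $H$-degree $u$. Among all dominating families of $H$-degree $u$, let $W$ have least anticanonical degree. Suppose that members of $W$ degenerate to a non-integral cycle through $x$. A component of this cycle through $x$ is free, and is not contracted by $\ph$. So it has $H$-degree $u$ and smaller anticanonical degree, which is impossible. Hence $W$ is locally unsplit.

From now on we assume that we are in case (C).
\end{pargtwo}

\begin{pargtwo}
We first write an equation for $X\smallsetminus G$. The divisor $G$ is relatively anticanonical, so $\mathscr{E}:=\ph_*\ol_X(G)$ is locally free of rank $3$, and $X$ is a divisor of relative degree $2$ in $\pr_Y(\mathscr{E})$. By Lemma \ref{numerics} and the vanishing of $R^1\ph_*\ol_X$, there is an exact sequence
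$$0\longrightarrow\ol_Y\longrightarrow\mathscr{E}\longrightarrow\ol_Y(-\mu)\oplus\ol_Y(-\mu-r)\longrightarrow0.$$
It splits by Kodaira vanishing. By adjunction and the equality $j=i_Y-r$, the equation of $X$ is a section of $\Sym^2\mathscr{E}\otimes\ol_Y(2\mu+2r)$.

Hence $X\smallsetminus G$ is a hypersurface in the total space of $\ol_Y(\mu)\oplus\ol_Y(\mu+r)$. In the fiber coordinates $v,w$, its equation has the form
$$\Phi=\sum_{a+b\leq 2}c_{ab}\,v^aw^b,\qquad c_{ab}\in H^0\bigl(Y,\ol_Y(2\mu+2r-a\mu-b(\mu+r))\bigr).$$
\end{pargtwo}

\begin{pargtwo}
Choose a dominating family of degree $u$ on $Y$, and let $N$ be a connected component of the fiber over $y$ of its universal family. Then $N$ is a projective manifold of dimension $i_Yu-2\geq 1$. By \cite[Theorems 3.3 and 3.4]{kebekus}, its curves are immersed at the marked point, and the tangent map $N\to\pr(T_{Y,y}^*)$ is a finite morphism. The cotangent line bundle $\psi$ on $N$ is the pull-back of $\ol(1)$ under this map, so it is ample. The affine cone
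$$\wi{N}:=\Spec\bigoplus_{l\geq 0}H^0(N,\psi^{\otimes l})$$
has dimension $i_Yu-1$. Its points other than the vertex $o$ are the non-zero vectors of $\psi^{-1}$.

The universal $\pr^1$-bundle over $N$ has a section disjoint from the marked one. To see this, pull back an ample divisor of $Y$ not containing $y$, and take its barycenter in the complement of the marked point in each fiber. The complement of this new section is the total space of $\psi^{-1}$. So each $\xi\in\wi{N}\smallsetminus\{o\}$ determines a parametrization $f_\xi\colon\pr^1\to Y$ of the corresponding curve, with $f_\xi(0)=y$ and $f_{t\xi}(s)=f_\xi(ts)$ for $t\in\C^*$.

Fix a basis of the fiber of $\ol_Y(1)$ at $y$. There is a unique isomorphism $f_\xi^*\ol_Y(1)\cong\ol_{\pr^1}(u\cdot\infty)$ which sends it to $1$ at $s=0$. A section of $\ol_Y(i)$ then pulls back to a polynomial in $s$ of degree at most $iu$. The coefficient of $s^l$ is a regular function of $\xi$, homogeneous of degree $l$. It extends to $\wi{N}$, and vanishes at $o$ if $l>0$.
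\end{pargtwo}

\begin{pargtwo}
We show that some $f_\xi$ lifts to a morphism $\pr^1\to X\smallsetminus G$ sending $0$ to $x$.

Consider the pairs of polynomials $v(s),w(s)$, of degrees at most $\mu u$ and $(\mu+r)u$, whose constant terms are the coordinates of $x$. They form an affine space $\mathbb{A}^{(2\mu+r)u}$. Substituting $f_\xi$, $v(s)$, and $w(s)$ in $\Phi$, we get a polynomial in $s$ of degree at most $(2\mu+2r)u$, with no constant term. Its vanishing defines a closed subset
$$\Sigma\subseteq\wi{N}\times\mathbb{A}^{(2\mu+r)u}.$$

The points of $\Sigma$ over $o$ are the morphisms $\mathbb{A}^1\to\ph^{-1}(y)\smallsetminus G\cong\C^*$ sending $0$ to $x$. There is exactly one, the constant morphism. In particular $\Sigma\neq\emptyset$, and counting equations we get
$$\dim\Sigma\geq(i_Yu-1)+(2\mu+r)u-(2\mu+2r)u=ju-1\geq 1.$$
So $\Sigma$ has a point with $\xi\neq o$, which is the required lift. As $x$ is general, the image of the lift belongs to a dominating family $W$, with
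$$H\cdot[W]=u\qquad\text{and}\qquad G\cdot[W]=0.$$
\end{pargtwo}

\begin{pargtwo}
We show that $W$ is locally unsplit. Otherwise there are a smooth surface $T$ fibered over a smooth curve, a fiber $T_0$, and a morphism $h\colon T\to X$, with the following properties. The cycle $h_*T_0$ is not integral and contains $x$. All other fibers are isomorphic to $\pr^1$, and map onto members of $W$ through $x$. These members are disjoint from $G$, so $h^*G$ is supported on $T_0$.

Let $C$ be a non-contracted component of $T_0$ with $x\in h(C)$. If $\ph$ does not contract $h(C)$, then $H\cdot h(C)\geq u$. The non-zero effective cycle $h_*T_0-h(C)$ is then contracted by $\ph$, so it has positive degree on $G$. This contradicts $G\cdot[W]=0$ and $G\cdot h(C)\geq 0$.

Therefore $h(C)=\ph^{-1}(y)$, which meets $G$ in two distinct points $x_1,x_2$. Choose $p_i\in C$ over $x_i$, and let $D_i$ be the connected component of the divisor $h^*G$ containing $p_i$. Since $T_0$ is a tree and $C$ is not contained in $h^*G$, we have $D_1\neq D_2$. Moreover $D_i$ is supported on a proper part of a fiber, so $h^*G\cdot D_i=D_i^2<0$. Hence $h(D_i)$ is a connected curve in $G$ through $x_i$. As $\ph$ is finite on $G$, its image in $Y$ contains a rational curve through $y$. Thus each $D_i$ contributes at least $u$ to $H\cdot h_*T_0=u$, a contradiction. \qed
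\end{pargtwo}

\section{The classification}\label{proofs}
In this section we prove Theorem \ref{main}. Corollary \ref{unique} leaves room for a second family of anticanonical degree $2$. To exclude it, we add to it the class of $F$ and apply Proposition \ref{key} once more.

\begin{lemma}\label{noconics}
Let $X$ be as in \ref{setup}. Assume that $X$ carries a locally unsplit dominating family $V$ of anticanonical degree $n$, with $G\cdot[V]=0$. Then every dominating family $W$ of rational curves with $H\cdot[W]>0$ has anticanonical degree at least $3$.
\end{lemma}
\begin{proof}
Suppose that $-K_X\cdot[W]=2$. Then $G\cdot[W]=0$ by Lemma \ref{numerics}. Setting $\beta':=[W]+[F]$, we have
$$-K_X\cdot\beta'=3\qquad\text{and}\qquad G\cdot\beta'=1.$$

Notice that $E\cdot[W]>0$, because $E\sim gH-G$ in case (B), while $E$ is a positive multiple of $H$ in case (C). A general member $C$ of $W$ is free, and avoids any given closed subset of codimension $2$ \cite[Proposition II.3.7]{kollar}. So it meets a curve $F$ with normal bundle $\ol_{\pr^1}^{n-2}\oplus\ol_{\pr^1}(-1)$. On the nodal curve obtained by gluing $F$ to the normalization of $C$ at one point, the pull-back of $T_X$ has no $H^1$. Hence this stable map can be smoothed. As $C$ varies, the smoothings cover a dense subset of $X$.

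So for general $x\in X$ there is a component $M'$ at $x$, of class $\beta'$, containing a free map with irreducible source. Let $M$ be a connected component of $V_x$. We have $M\neq M'$, since their classes have different degrees on $G$. Conditions $(a)$ and $(c)$ of Proposition \ref{key} hold, and we check the other two.

Every rational curve through $x$ has anticanonical degree at least $2$. So a map in $M'$ with reducible source has exactly two non-contracted components. One of them, $C_1$, has anticanonical degree $2$. The other, $C_2$, has anticanonical degree $1$, and its image does not contain $x$. By stability, a contracted component would have to carry the marked point and meet both $C_1$ and $C_2$, which is impossible. Hence the source is $C_1\cup C_2$, and the marked point lies on $C_1$. Since $n\geq 3$, neither component has class $[V]$. This gives $(b)$.

Set $P:=U_M\times_XU_{M'}$. The members of $V$ through $x$ are disjoint from $G$, so $\ev_2(P)\cap G=\emptyset$. Consider a point of $P$ whose image in $U_{M'}$ has a separating node. Then the first side is $C_1$, and the second marked point is sent into the image of $C_2$. Thus this image is not contained in $G$. By Lemma \ref{numerics} it is contracted by $\ph$. So $C_2$ has class $[F]$, and the first side has class $[W]$.

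Now pull back to $P$ the relation \eqref{LP} on $U_{M'}$, with $D=G$. The left hand side is trivial. The only $\Delta_\gamma$ which can meet the image of $P$ has $\gamma=[W]$, and its coefficient is $G\cdot[W]=0$. Since $G\cdot\beta'=1$, the pull-back of $\psi_2$ is numerically trivial. This gives $(d)$.

Proposition \ref{key} now yields $n+3\leq n+2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The varieties in the list carry a family as in the statement, as recalled in the Introduction. Uniqueness follows from Corollary \ref{unique}.

Conversely, let $V$ be such a family on $X$. By Theorem \ref{thmCD} we may assume that $\rho_X=2$. By \cite[Lemma 4.5]{CD}, together with \cite[Lemma 3.1 and Proposition 3.3]{CD}, one of the following holds:
\begin{enumerate}[$(i)$]
\item $X\cong\pr^1\times\pr^{n-1}$;
\item $X$ is as in Example \ref{ex2}, with $d=1$;
\item $X$ is as in \ref{setup}, and $G$ is disjoint from a divisor swept out by members of $V$.
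\end{enumerate}
We may assume $(iii)$, so that $G\cdot[V]=0$.

Let $W$ be the family given by Proposition \ref{W}. By Lemma \ref{noconics} it has anticanonical degree at least $3$, hence $W=V$ by Theorem \ref{pairs}. Therefore $H\cdot[V]=u$, and Lemma \ref{numerics} gives
$$n=-K_X\cdot[V]=ju.$$

In case (C), using \eqref{mori} we get $n=(i_Y-r)u<i_Yu\leq n$, which is absurd.

So we are in case (B), and \eqref{mori} gives $n+gu=i_Yu\leq n+1$. Hence $g=u=1$ and $i_Y=n+1$. By the theorem of Kobayashi and Ochiai \cite{KO}, $Y\cong\pr^n$. The divisor $\ph(G)$ is a hyperplane containing $A$. If $d$ is the degree of $A$, then $\ol_G(G)\cong\ol_{\pr^{n-1}}(1-d)$, so $d-1=\mu<j=n$. Thus $X$ is as in Example \ref{ex2}.
\end{proof}

\end{document}
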